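# Design curves from necklaces: an elementary proof of the Ehler–Gröchenig theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehler and Gröchenig proved that there are $t$-design curves made of circles, of length $\asymp t$ on $\mathbb S^2$ and of length $O(t^{d(d-1)/2})$ on $\mathbb S^d$. We give a short, direct construction of such curves. It uses neither optimal spherical designs nor a fixed point theorem, and its only analytic estimate is read off from the Fourier series of $|\sin\theta|$. On $\mathbb S^2$ it gives every length $L\ge 16\pi(t+2)$.

## 1. Introduction

Fix integers $t\ge1$ and $d\ge 2$. Let $\sigma$ be the uniform probability measure on $\mathbb S^d\subset\mathbb R^{d+1}$, and let $\Pi_t$ be the space of real polynomials of degree at most $t$. A *$t$-design curve* is a closed, piecewise smooth curve $\gamma$ in $\mathbb S^d$, with finitely many self-intersections, such that
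$$\frac1{\ell(\gamma)}\int_\gamma f\,ds=\int_{\mathbb S^d}f\,d\sigma\qquad(f\in\Pi_t).$$
Here $\ell$ denotes length. A *circle* is a Euclidean circle of positive radius contained in the sphere.

### Known results

Ehler and Gröchenig [5] introduced these curves and showed that $\ell(\gamma)\ge c_dt^{d-1}$. Their main theorems are the following.

* **(A)** [5, Theorems 1.2 and 5.1] On $\mathbb S^2$ there are $t$-design curves of length $\asymp t$.
* **(B)** [5, Theorems 1.3 and 6.1] On $\mathbb S^d$ there are $t$-design curves of length $O_d(t^{d(d-1)/2})$.

In both cases the trajectory is a union of circles. The proofs rest on the theorem of Bondarenko, Radchenko and Viazovska [2] that spherical $t$-designs with $O(t^d)$ points exist. They also use a bound on the covering radius of designs and a mean value formula for spherical harmonics.

Starting from (A), Lindblad [9] obtained the optimal order $t^2$ on $\mathbb S^3$. The strongest result now known is due to Ehler [3]: simple, smooth $t$-design curves exist for every length $L\ge C_dt^{d-1}$, and likewise on closed connected manifolds. His proof adapts the method of [2]. It needs an equal-area partition, a family of curves with continuously adjustable local lengths, an $L^1$ oscillation estimate for polynomials, and Brouwer's theorem.

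### What is new

We give a new, self-contained proof of (A) and (B), in the following explicit form.

**Theorem.** *Put $L_2=16\pi(t+2)$, and $L_d=3(t+d)^{d-1}L_{d-1}$ for $d\ge3$. For every real $L\ge L_d$ there is a $t$-design curve in $\mathbb S^d$ of length exactly $L$ whose trajectory is a finite union of circles.*

Since $1+2+\dots+(d-1)=d(d-1)/2$, the choice $L=L_d$ gives (A) and (B) for every $t\ge1$. The proof occupies Sections 2–4 and uses none of the tools listed above. For $d\ge3$ it gives the exponent of [5], not the better exponent of [3]. As in [5], the curves have self-intersections.

The idea on $\mathbb S^2$ is as follows. Circles of a common angular radius $r$ about the $M$ points of a spherical design integrate $\Pi_t$ exactly, and their total length is $2\pi M\sin r$. In [5] the circles are linked by taking $r\asymp 1/t$. This forces $M=O(t^2)$, which is why [2] is needed.

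We instead let $M$ be as large as we please, and put the points on about $t$ parallels with spacing $O(t/M)$. A radius $r\asymp t/M$ then links the circles on each parallel into a necklace, and **$M$ cancels from the length**. A second family of necklaces, around a perpendicular axis, connects everything.

Several ingredients are borrowed. Drawing equal circles about design points, and rotating a lower-dimensional curve until it meets another, are ideas from [5]. The quadrature rule below is Fejér's [6]. Building designs from parallel slices is classical [1, 8], and rational weights are used for this purpose in [11]. Exact rules along curves with a nonconstant weight appear in [4, 10].

## 2. Slicing the sphere

We call $x_{d+1}$ the *height* of $x\in\mathbb S^d$. The mean of $f$ over the slice of height $z$ is
$$\bar f(z)=\int_{\mathbb S^{d-1}}f\big(\sqrt{1-z^2}\,\omega,\;z\big)\,d\sigma(\omega).$$
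If $f\in\Pi_t$, then $\bar f$ is a polynomial of degree at most $t$, because monomials of odd degree in $\omega$ have mean zero. In polar coordinates,
$$\int_{\mathbb S^d}f\,d\sigma=\kappa\int_0^\pi\bar f(\cos\theta)\sin^{d-1}\theta\,d\theta,\tag{1}$$
where $\kappa=1/\int_0^\pi\sin^{d-1}\theta\,d\theta\ge\frac12$, with equality for $d=2$.

**Lemma 1.** *Let $n$ be the odd number in $\{t+d-1,\,t+d\}$. There are distinct heights $z_j\in(-1,1)$ and weights $w_j$, indexed by the integers $|j|<n/2$, such that $z_0=0$ and*
$$\int_{\mathbb S^d}f\,d\sigma=\sum_jw_j\bar f(z_j)\qquad(f\in\Pi_t),\tag{2}$$
$$w_j>\frac{\pi\rho_j}{4n^{d-1}},\qquad\text{where }\rho_j=\sqrt{1-z_j^2}.\tag{3}$$
*For $d=2$ the weights can be taken rational.*

*Proof.* Let $\theta_j=\pi/2+j\pi/n$ and $z_j=\cos\theta_j$. Then $\rho_j=\sin\theta_j\ge\sin\frac{\pi}{2n}\ge\frac1n$. Summing a geometric series gives $\sum_j\cos k\theta_j=0$ for $0<k<2n$. Hence the midpoint rule
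$$\int_0^\pi h(\theta)\,d\theta=\frac\pi n\sum_jh(\theta_j)$$
holds for all cosine polynomials $h$ of degree less than $2n$.

If $d$ is odd, the integrand in (1) is such a polynomial. So (2) holds with $w_j=\kappa\frac\pi n\rho_j^{d-1}$, and (3) follows.

If $d$ is even, we use the Fourier series
$$|\sin\theta|=\sum_{k\ge1}a_k(1-\cos2k\theta),\qquad a_k=\frac4{\pi(4k^2-1)}>0.$$
Deleting the cosines of frequency greater than $n$ leaves
$$S(\theta)=\sum_{2k<n}a_k(1-\cos2k\theta)+\sum_{2k>n}a_k .$$
Since $0\le1-\cos2k\theta\le2$, termwise comparison gives
$$S(\theta)>\tfrac12\sin\theta\qquad(0<\theta<\pi).$$
The term $k=1$ makes the inequality strict, as $n\ge3$.

Let $q$ be a polynomial of degree less than $n$. The deleted cosines are orthogonal to $q(\cos\theta)$ on $[0,\pi]$, so
$$\int_0^\pi q(\cos\theta)\sin\theta\,d\theta=\int_0^\pi q(\cos\theta)S(\theta)\,d\theta=\frac\pi n\sum_jS(\theta_j)\,q(z_j).\tag{4}$$
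Take $q(z)=\bar f(z)(1-z^2)^{(d-2)/2}$, which has degree at most $t+d-2<n$. This gives (2) with
$$w_j=\kappa\frac\pi nS(\theta_j)\rho_j^{d-2}>\frac{\pi}{4n}\rho_j^{d-1},$$
and (3) follows.

Finally, let $d=2$. Applying (4) to the Lagrange basis polynomials shows that
$$w_j=\frac12\int_{-1}^1\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}\,dz.\tag{5}$$
Move the $z_j$ to nearby rational numbers, keeping $z_0=0$, and redefine the $w_j$ by (5). The new weights are rational. Identity (2) still holds by Lagrange interpolation, since $t<n$. The strict inequalities (3) persist by continuity. ∎

## 3. Connecting circles

A *system* $\Gamma$ is a finite nonempty set of circles in $\mathbb S^d$. We write $\int_\Gamma f$ for the sum of the arclength integrals over its circles, and $\ell(\Gamma)=\int_\Gamma1$. The system is *connected* if the union of its circles is connected. It is *exact* if $\int_\Gamma f=\ell(\Gamma)\int f\,d\sigma$ for all $f\in\Pi_t$. Orthogonal images of exact systems are exact. So is the union of two exact systems with no circle in common.

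**A connected exact system is traced by a $t$-design curve of the same length.** Order its circles so that each one after the first meets an earlier one. Go once around the first circle, and splice in each later circle at a point where it meets the curve built so far. The resulting closed curve runs through each circle once. It has finitely many self-intersections, because distinct circles share at most two points.

Our constructions first produce systems that consist of several connected pieces, each free to turn about the vertical axis.

**Definition.** A *stack of length $\lambda$* is a finite family of connected systems $\Gamma_j$ with the following two properties.

* **(a)** For every choice of orthogonal maps $R_j$ fixing $e_{d+1}$, no two of the systems $R_j\Gamma_j$ have a circle in common, and
$$\sum_j\int_{R_j\Gamma_j}f=\lambda\int_{\mathbb S^d} f\,d\sigma\qquad(f\in\Pi_t).$$
* **(b)** $\Gamma_0$ passes through $e_1$, $-e_1$ and $e_2$.

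Below, "with arbitrarily small circles" means that for each $\varepsilon>0$ there is an example in which all radii are less than $\varepsilon$.

**Lemma 2.** *Suppose that $\mathbb S^d$ has stacks of length $\lambda$ with arbitrarily small circles. Then it has connected exact systems of length $2\lambda$, passing through $e_1,-e_1,e_2$, with arbitrarily small circles.*

*Proof.* Take a stack $(\Gamma_j)$ of length $\lambda$ with radii less than $\varepsilon$. Take a second one, $(\Gamma_j')$, whose radii are smaller than every radius in the first. Let $T$ interchange the coordinates $x_1$ and $x_{d+1}$.

The connected system $T\Gamma_0'$ passes through both poles $\pm e_{d+1}$, so it attains every height. The orthogonal maps fixing $e_{d+1}$ act transitively on each slice. Hence for each $j\ne0$ there is such a map $R_j$ for which $R_j\Gamma_j$ meets $T\Gamma_0'$.

In the same way, choose $R_j'$ so that $R_j'\Gamma_j'$ meets $T\Gamma_0$. Equivalently, $TR_j'\Gamma_j'$ meets $\Gamma_0$. Let $R_0$ and $R_0'$ be the identity. Since $\Gamma_0$ and $T\Gamma_0'$ meet at $e_2$, the system
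$$\Big(\bigcup_jR_j\Gamma_j\Big)\cup T\Big(\bigcup_jR_j'\Gamma_j'\Big)$$
is connected. It contains $\Gamma_0$, so it passes through $e_1,-e_1,e_2$. Its two halves are exact and have length $\lambda$ each. They have no circle in common, because their radii differ. ∎

## 4. Proof of the Theorem

By Section 3, it suffices to prove the following claim. We use induction on $d$.

**Claim.** *For every $\lambda\ge L_d/2$, the sphere $\mathbb S^d$ has stacks of length $\lambda$ with arbitrarily small circles.*

### The case $d=2$

Take $n$, $z_j$ and rational $w_j$ from Lemma 1. Since $n\le t+2$, we have $\lambda\ge8\pi n$. Choose an integer $M>\lambda$ such that every $m_j=Mw_j$ is a multiple of $4$ greater than $t$. Define $r\in(0,\pi/2)$ by
$$2\pi M\sin r=\lambda .$$
Place $m_j$ equally spaced points on the parallel of height $z_j$. The *necklace* $\Gamma_j$ consists of the circles of angular radius $r$ about these points. Their Euclidean radius $\sin r$ is arbitrarily small, because $M$ can be taken arbitrarily large.

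*Each necklace is connected.* By (3), the spherical distance between neighbouring centres is at most
$$\frac{2\pi\rho_j}{Mw_j}<\frac{8n}{M}\le\frac{\lambda}{\pi M}=2\sin r<2r .$$
Neighbouring circles have the same radius $r<\pi/2$, so they meet.

*Property (b).* The circles of $\Gamma_0$ are centred on the equator, so they cross it. Place the centres so that one circle passes through $e_1$. Since $4$ divides $m_0$, the necklace $\Gamma_0$ is invariant under a quarter turn. It therefore passes through $e_2$ and $-e_1$ as well.

*Property (a).* An orthogonal map fixing $e_3$ takes equally spaced points on a parallel to equally spaced points on the same parallel. So it suffices to verify (a) with every $R_j$ the identity, for an arbitrary placement of the equally spaced centres. All the circles are distinct, because their centres are distinct and $r<\pi/2$.

Let $f\in\Pi_t$. On every parallel, $f$ is a trigonometric polynomial of degree at most $t<m_j$ in the longitude. Averaging $f$ over the rotations about $e_3$ by multiples of $2\pi/m_j$ therefore gives the function $\bar f(x_3)$. These rotations preserve $\Gamma_j$, so
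$$\int_{\Gamma_j}f=\int_{\Gamma_j}\bar f(x_3).$$

A circle of $\Gamma_j$ with centre $c$ has the constant-speed parametrization $c\cos r+(u\cos\varphi+v\sin\varphi)\sin r$. Here $u$ and $v$ are the unit tangent vectors at $c$ pointing north and east. The height along this circle is
$$z_j\cos r+\rho_j\cos\varphi\,\sin r .$$
So the mean of $\bar f(x_3)$ over the circle equals $\bar g(z_j)$, where $g\in\Pi_t$ is defined by
$$g(x)=\bar f(x_3\cos r+x_1\sin r).$$
The necklace $\Gamma_j$ has length $2\pi m_j\sin r=\lambda w_j$. By (2),
$$\sum_j\int_{\Gamma_j}f=\lambda\sum_jw_j\,\bar g(z_j)=\lambda\int g\,d\sigma=\lambda\int\bar f(x_3)\,d\sigma=\lambda\int f\,d\sigma .$$
The third equality holds because $g$ is the function $\bar f(x_3)$ composed with a rotation. This proves the Claim for $d=2$, and with it (A).

### The step from $d-1$ to $d\ge3$

Take $n$, $z_j$ and $w_j$ from Lemma 1. By (3) and $n\le t+d$,
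$$\frac{\lambda w_j}{\rho_j}>\frac{\pi L_d}{8(t+d)^{d-1}}=\frac{3\pi}8L_{d-1}>L_{d-1}.$$
By the induction hypothesis and Lemma 2, there is a connected exact system $\Delta_j$ in $\mathbb S^{d-1}$ of length $\lambda w_j/\rho_j$. It passes through $e_1,-e_1,e_2$, and its circles can be taken arbitrarily small.

Let $\Gamma_j$ be the image of $\Delta_j$ under $\omega\mapsto(\rho_j\omega,z_j)$. This map takes circles to circles and multiplies lengths by $\rho_j\le1$. Property (b) holds because $z_0=0$.

For $f\in\Pi_t$, the function $\omega\mapsto f(\rho_j\omega,z_j)$ is a polynomial of degree at most $t$. Exactness of $\Delta_j$ and (2) give
$$\sum_j\int_{\Gamma_j}f=\sum_j\rho_j\,\ell(\Delta_j)\,\bar f(z_j)=\lambda\sum_jw_j\bar f(z_j)=\lambda\int f\,d\sigma .$$
The $\Gamma_j$ lie at different heights, so they have no circles in common. Applying $R_j$ to $\Gamma_j$ only replaces $\Delta_j$ by an orthogonal image, which is again exact and has the same length. So (a) holds. This proves the Claim and the Theorem. ∎

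## 5. Supplement: the lower bound

The proof above does not use the lower bound of [5]. We include a short derivation, so that the optimality of the order in (A) is also proved here. It is a variant of the spectral argument of King and Mixon [7], who obtain a better constant.

**Proposition.** *Every $t$-design curve $\gamma$ in $\mathbb S^d$ has length at least $c_dt^{d-1}$, where $c_d>0$ depends only on $d$.*

*Proof.* If $t=1$, the curve has centroid $0$. It must therefore leave the open hemisphere centred at $\gamma(0)$, and so $\ell(\gamma)\ge\pi$.

Let $t\ge2$ and $k=\lfloor t/2\rfloor\ge t/3$. Let $N$ be the dimension of $\Pi_k$ restricted to $\mathbb S^d$. The monomials in $x_1,\dots,x_d$ are linearly independent on the sphere, so $N-1\ge\binom{k+d}d-1\ge k^d/d!$.

Cut the closed curve at $N-1$ points into arcs of equal length $h=\ell(\gamma)/(N-1)$. Some $p\in\Pi_k$, not identically zero on the sphere, vanishes at all the cut points. Wirtinger's inequality on each arc gives
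$$\int_\gamma p^2\,ds\le\frac{h^2}{\pi^2}\int_\gamma|\nabla_{\mathbb S}\,p|^2\,ds,$$
where $\nabla_{\mathbb S}$ is the spherical gradient. Both $p^2$ and $|\nabla_{\mathbb S}\,p|^2=|\nabla p|^2-(x\cdot\nabla p)^2$ belong to $\Pi_t$. The design property yields
$$\int p^2\,d\sigma\le\frac{h^2}{\pi^2}\int|\nabla_{\mathbb S}\,p|^2\,d\sigma\le\frac{h^2}{\pi^2}\,k(k+d-1)\int p^2\,d\sigma .$$
The last step uses the standard fact that the largest eigenvalue of $-\Delta_{\mathbb S^d}$ on polynomials of degree at most $k$ is $k(k+d-1)$. Hence
$$\ell(\gamma)\ge\frac{\pi(N-1)}{\sqrt{k(k+d-1)}}\ge\frac{\pi\,k^{d-1}}{d!\,\sqrt d}.\qquad∎$$
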